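# Exact lower bound on Bondi–Hoyle–Lyttleton accretion around spherically symmetric black holes, with application to scalar-tensor Gauss–Bonnet gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bondi–Hoyle–Lyttleton (BHL) accretion in static, spherically symmetric spacetimes in the pressureless limit, where the shock cone collapses onto the downstream axis. We determine exactly which long-time mean accretion rates are possible, allowing arbitrary time dependence, clumping and partial mixing. They form an interval whose lower end $\dot M_*$ is attained by a steady flow. The result holds for a Schwarzschild black hole (BH) at every wind speed. For slow winds, $\dot M_*$ tends to a fraction of the Hoyle–Lyttleton rate between $0.325$ and $1/3$. For the charged metric of scalar-tensor Gauss–Bonnet gravity and slow winds, we prove that $\dot M_*$ decreases strictly with the coupling $c_1$, and we derive the leading coefficient. The cosmological parameter $\Lambda$ does not act monotonically. For a wind injected from a distant sphere, making $\Lambda$ more negative first raises the accretion rate by an arbitrarily large factor and then stops accretion altogether.

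## I. Introduction

A BH moving supersonically through gas focuses it into a wake and captures part of that wake. Hoyle and Lyttleton [1] estimated the captured flux as $\dot M_{\rm HL}=4\pi\rho M^2/v_\infty^3$, where $\rho$ and $v_\infty$ are the density and speed of the wind and $G=c=1$. Relativistic simulations of the process continue both in general relativity [2] and in modified gravity [3,4]. Mustafa et al. [4] simulated it in the charged metric of scalar-tensor Gauss–Bonnet gravity [5]. From three parameter choices and a Schwarzschild reference, they concluded that a larger coupling $c_1$ and a more negative $\Lambda$ both weaken focusing and lower the accretion rate.

The standard analytic description of the wake is the accretion line of Bondi and Hoyle [6]. Its steady solutions accrete at the rate $(\alpha/2)\dot M_{\rm HL}$, where $\alpha M/v_\infty^2$ is the stagnation radius, and the equations do not fix $\alpha$ [7]. Monotonicity of the velocity gives $\alpha\ge1$ [8]. Further shape conditions give $\alpha\simeq1.62$ [9], and a time-dependent computation gave $\alpha\simeq1.51$ [10]. With a pressure term, values from $0.6$ to $3.5$ occur [11], while a wake without mixing has $\alpha=2$ [12]. Reference [13] reviews these results and extends the model to stratified media. The relativistic model of Tejeda and Aguayo-Ortiz [14] applies an escape criterion to each streamline and does not evolve the wake.

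The steady wake is unstable [15,16], so restrictions on steady profiles do not by themselves constrain the mean rate. We know of no earlier bound that covers unsteady wakes. Here we obtain the optimal one, in full general relativity, and use it to examine the two trends reported in [4].

Three existing ideas enter the proof: the convex inequalities of pressureless gas dynamics [17], the use of auxiliary functions to bound time averages [18], and the variational principles for reaction–diffusion fronts of Hadeler and Rothe [19] and Benguria and Depassier [20]. All results below concern the pressureless, axisymmetric model.

Section II describes the geometry and Section III the geodesic motion of the wind. Section IV determines the possible accretion rates. Section V treats the Newtonian limit, the Schwarzschild BH, and the effects of $c_1$ and $\Lambda$. Section VI concludes.

## II. Charged black hole geometry

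We consider

$$ds^2=-A\,dt^2+\frac{dr^2}{B}+r^2d\Omega^2,\tag{1}$$

with $A$ and $B$ smooth and positive outside an absorbing sphere $r=r_0$. The functions used in [4] are

$$A=\Lambda r^2+1-\frac{2M}{r}+\frac{2Mc_1}{r^3}-\frac{2Mc_1^2}{r^5},\qquad B=\Lambda r^2+1-\frac{2M}{r}+\frac{c_1^{5/2}}{r^5}.\tag{2}$$

For this metric we take $r_0=3M$, as in [4].

In this convention a negative $\Lambda$ is repulsive, as in de Sitter space. Also, at $\Lambda=0$ and for the values $c_1=3M^2,\,7M^2$ of [4], $B$ has no zero, because $r^4(2M-r)<3M^5$. We therefore use the absorbing sphere and never assume a horizon.

Define the tortoise coordinate and the gravitational acceleration by

$$dx=\frac{dr}{\sqrt{AB}},\qquad g=\frac12\frac{d\ln A}{dx}.\tag{3}$$

We work on an interval $[x_0,x_1)$ that begins at the absorbing sphere and on which $g>0$. For $\Lambda=0$ we take $x_1=\infty$.

## III. Geodesic motion of the wind

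### A. Landing on the axis

A cold axisymmetric wind follows geodesics with a common specific energy $E$ and angular momenta $L\ge0$. Part of it strikes the absorbing sphere directly, with rest-mass flux $Q_0$. A streamline that instead reaches the downstream axis lands with a velocity $dx/dt=w$ given by

$$w=\frac1E\sqrt{\frac AB}\,\frac{dr}{d\tau},\qquad \mathcal E\equiv\frac{A}{1-w^2}=\frac{E^2}{1+L^2/r^2}.\tag{4}$$

Let $S(dx,dv)$ be the rest mass landing per unit time at position $x$ with velocity $v$. We call $S$ the feed. Let $Q(x)$ be $Q_0$ plus the total feed in $[x_0,x]$.

### B. Plane wind

For $\Lambda=0$, let the wind come from infinity with rest density $\rho$ and Lorentz factor $\gamma$. Put $k=\gamma v_\infty$, so that $E^2=1+k^2$, and define

$$\epsilon=\frac{M}{kL},\qquad q=\frac1{2\epsilon^2},\qquad y=\frac{L}{kr},\qquad z=\epsilon y=\frac{M}{k^2r}.\tag{5}$$

The flux with angular momentum below $L$ is

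$$\frac{\pi\rho L^2}{k}=\frac{2\pi\rho M^2}{k^3}\,q.\tag{6}$$

With $\mu=c_1k^4/M^2$ and $\nu=c_1^{5/2}k^8/M^5$, Eq. (2) becomes

$$A=1-2k^2\Phi(z),\qquad \Phi=z-\mu z^3+\mu^2z^5,\qquad B=1-2k^2z+k^2\nu z^5.$$

In terms of the angle $\varphi$ from the upstream axis, the orbit obeys

$$y'^2=B\left[\frac{1+2\Phi}{A}-y^2\right],\qquad y(0)=0,\quad y'(0)=1,\tag{7}$$

and lands at $\varphi=\pi$. At landing we set

$$W=\frac wk=-\frac{y'(\pi)}{E}\sqrt{\frac AB},\qquad \Gamma=\frac1{2k^2}\frac{d\ln A}{dq}=\frac{\epsilon^3\,\Phi'(z)\,\partial_\epsilon z}{A}.\tag{8}$$

In the Newtonian limit $k=\mu=\nu=0$ we have $y=\sin\varphi+\epsilon(1-\cos\varphi)$. Hence $z=1/q$ at landing, $W=1$ and $\Gamma=q^{-2}$.

## IV. Accretion regime on the downstream axis

### A. Admissible flows

On the axis, the transverse momenta of each arriving ring cancel. We neglect pressure and keep the collisional heat in the gas, where it adds to the inertia. Formally, this is adiabatic relativistic hydrodynamics at infinite Mach number with adiabatic index tending to one.

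A parcel with velocity $v=dx/dt$ and comoving energy $h\ge1$ per unit rest mass has specific Killing energy $h\sqrt{A/(1-v^2)}$. Free motion and merging conserve Killing energy, so this quantity always equals $E$. The radial momentum is proportional to $Ev$. A merger therefore replaces the velocities involved by their rest-mass-weighted mean.

Between collisions $\dot v=-g(1-v^2)$, so a function $\chi(x,v)$ changes along a parcel at the rate

$$D\chi=v\,\chi_x-g(1-v^2)\,\chi_v.\tag{9}$$

If $\chi$ is convex in $v$, Jensen's inequality shows that mergers cannot increase its mass integral. This is the only property of the collisions that we use.

An *admissible flow* consists of nonnegative measures $f_t(dx,dv)$ on $[x_0,x_1)\times[-1,1]$, measurable in $t$, and a nondecreasing function $m(t)$ with $m(0)=0$. Here $m$ is the mass absorbed from the line at $x_0$. We require

$$\langle f_T,\chi\rangle-\langle f_0,\chi\rangle\le\int_0^T\langle f_t,D\chi\rangle\,dt+T\langle S,\chi\rangle-m(T)\min_{v\le0}\chi(x_0,v)\tag{10}$$

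for all $T$ and every $C^1$ function $\chi$ that is convex in $v$ and vanishes near $x_1$.

We also require the mass in each compact set to grow at most polynomially in time. Since $|v|\le1$, this is automatic when $x_1=\infty$ and the initial mass and the feed grow polynomially with $x$.

The class contains the time-dependent Bondi–Hoyle flows, sticky clumps, unmixed streams and every intermediate degree of mixing. The mean accretion rate is

$$\langle\dot M\rangle=Q_0+\liminf_{T\to\infty}\frac{m(T)}{T}.\tag{11}$$

### B. Steady streams

We assume that there is a point $x_a$ with three properties, which we verify in Section V. The first two are the following.

* **(H1)** For $x\ge x_a$ the feed is $\sigma(x)\,dx\,\delta(v-w(x))$, with $\sigma$ and $w$ smooth and positive. Moreover $\mathcal E'>0$, and $\mathcal E>\sup A$ somewhere.
* **(H2)** Gas landing at $x\le x_a$ has $A/(1-v^2)\le\mathcal E(x_a)$.

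Consider a steady, fully mixed flow whose mass flux $j=Q(x)-Q(a)$ vanishes at some $a\ge x_a$. Its velocity $U$ and momentum flux $p=jU$ satisfy

$$p'=\sigma w-g\left(\frac{j^2}{p}-p\right),\qquad U'=\frac{\sigma(w-U)}{j}-g\,\frac{1-U^2}{U}.\tag{12}$$

Two consequences will be used repeatedly. With $Y=A/(1-U^2)$,

$$(p^2)'=2p(\sigma w+gp)-2gj^2,\qquad(\ln Y)'=\frac{2\sigma U(w-U)}{j(1-U^2)}.\tag{13}$$

The *stream from $a$* is the solution on $x>a$ with $U(a)=w(a)$. It exists and is unique near $a$, because

$$U\mapsto\frac1j\int_a^x\left[\sigma w-gj\,\frac{1-U^2}{U}\right]dx$$

is a contraction near the constant $w(a)$ on a short interval.

By (13), $Y$ decreases wherever $Y>\mathcal E$. Since $\mathcal E$ increases and $Y(a)=\mathcal E(a)$, we have $U\le w$ throughout, and $Y$ is nondecreasing. The stream therefore either extends to $x_1$ with $U>0$, or *stalls*, meaning that $U\to0$ at some point before $x_1$. It cannot stall if $\mathcal E(a)>\sup A$. Our third assumption is:

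* **(H3)** The stream from $x_a$ stalls.

We define

$$a_*=\inf\{a\ge x_a:\text{the stream from }a\text{ does not stall}\},\qquad\dot M_*=Q(a_*).\tag{14}$$

### C. A bound for time-dependent flows

The two lemmas of this subsection do not use (H1)–(H3). The first shows that a flow cannot avoid accreting by storing mass near the BH.

**Lemma 1.** *Let $N(t)$ be the mass in $[x_0,X]$, where $X<x_1$, and suppose that $\bar m=\liminf m(T)/T$ is finite. For each $\eta\in(0,1)$ there are times $t_n\to\infty$ with $N(t_n)$ bounded and $\limsup m(t_n)/t_n\le\bar m/(1-\eta)$.*

*Proof.* Choose a compactly supported $C^1$ function $\omega(x)\ge0$ that is positive on $[x_0,X]$ and satisfies $\omega'\le-b\omega$, where $0<b\le g$ on its support. Then

$$D(\omega v)=\omega'v^2-g\omega(1-v^2)\le-b\omega.$$

Put $I(t)=\int_0^t\langle f_s,\omega\rangle\,ds$, and choose $T_n\to\infty$ with $m(T_n)/T_n\to\bar m$. Inequality (10) with $\chi=\omega v$ gives $I'\ge bI-CT_n$ on $[0,T_n]$. Hence

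$$I(t)\le CT_n/b+I(T_n)\,e^{-b(T_n-t)}.$$

At $t=(1-\eta/2)T_n$ the last term tends to zero, by polynomial growth. The average of $\langle f_t,\omega\rangle$ over $[(1-\eta)T_n,(1-\eta/2)T_n]$ is therefore bounded. Choose $t_n$ in this interval with $\langle f_{t_n},\omega\rangle$ at most that average, and use $m(t_n)\le m(T_n)$. ∎

Now let $U>0$ be any continuous function on $[x_0,X]$. Define $\lambda$ and $\kappa$ by

$$\lambda'=-g\lambda\,(1+U^{-2}),\qquad\kappa'=2g\lambda/U,\qquad\lambda(x_0)=1,\tag{15}$$

with $\kappa(x_0)$ arbitrary. For $\psi=\lambda v+\kappa$, substitution in (9) gives a perfect square:

$$D\psi=-g\lambda\left(1-\frac vU\right)^2\le0.\tag{16}$$

**Lemma 2.** *If $\kappa(X)>0$, every admissible flow satisfies*

$$\langle\dot M\rangle\ge Q(X)-\frac1{\kappa(X)}\int_{x\le X}\max(\psi,0)\,dS.\tag{17}$$

*Proof.* Extend $U$ slightly beyond $X$. Let $\zeta$ be a nonincreasing $C^1$ cutoff equal to $1$ for $x\le X$ and to $0$ for $x\ge X+\delta$. Put $\tilde\psi=\zeta\lambda v+\tilde\kappa$, where $\tilde\kappa'=\zeta\kappa'$ and $\tilde\kappa(x_0)=\kappa(x_0)$. Then

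$$D\tilde\psi=\zeta D\psi+\zeta'\lambda v^2\le0.$$

Beyond $X+\delta$, $\tilde\psi$ equals a constant $\kappa_\delta$, which tends to $\kappa(X)$ as $\delta\to0$.

Let $\theta$ be $C^1$, convex and nondecreasing, with $0\le\theta(s)-\max(s,0)\le\delta$. The function $\chi=\theta(\tilde\psi)-\theta(\kappa_\delta)$ is allowed in (10). It satisfies $D\chi\le0$ and $\chi\ge-\theta(\kappa_\delta)$. Therefore

$$\theta(\kappa_\delta)\,[m(T)+N(T)]\ge-T\langle S,\chi\rangle-\langle f_0,\chi\rangle,$$

where $N$ is the mass in $[x_0,X+\delta]$. If $\langle\dot M\rangle$ is infinite there is nothing to prove. Otherwise, divide by $T$, evaluate at the times of Lemma 1, and let $\eta\to0$ and then $\delta\to0$. ∎

### D. Exact range of the accretion rate

**Theorem 1.** *Assume (H1)–(H3).*

1. *Every admissible flow has $\langle\dot M\rangle\ge\dot M_*$.*
2. *For every $a\in[a_*,x_1)$ there is a steady admissible flow with accretion rate $Q(a)$.*

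*In particular, for a plane wind the finite mean rates form exactly the interval $[\dot M_*,\infty)$.*

*Proof of part 1.* Suppose that the stream from $a$ stalls. In Lemma 2, take $U$ to be this stream for $x\ge a$, and $U=\sqrt{1-A/\mathcal E(a)}$ for $x\le a$. Choose $\kappa(x_0)=-U(x_0)$. By (15), the function $K=\lambda U+\kappa$ satisfies

$$K'=\lambda\left[U'+g\,\frac{1-U^2}{U}\right].$$

For $x\le a$ the bracket vanishes. Hence $K=0$ and $\psi=\lambda(v-U)$ there. By (H1) and (H2), all the feed in this region has $v\le U$, so it contributes nothing to the integral in (17).

For $x>a$, Eq. (12) gives $K'=\lambda\sigma(w-U)/j\ge0$. Thus $\psi(x,w)=K+\lambda(w-U)\ge0$, and

$$(jK)'=\sigma\,\psi(x,w).$$

The integral in (17) is therefore $j(X)K(X)$, and we obtain

$$\langle\dot M\rangle\ge Q(a)-\frac{j\lambda U}{K-\lambda U}\bigg|_X.\tag{18}$$

Let $X$ approach the stalling point. Then $U\to0$ and $\lambda\le1$, while $K$ is positive and increasing. The last term vanishes, so $\langle\dot M\rangle\ge Q(a)$. Finally let $a\uparrow a_*$, or use (H3) if $a_*=x_a$.

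*Proof of part 2.* We first suppose that the stream from $a$ does not stall, and use it for $x>a$.

Let the gas that lands inside $x_a$ move freely. By (H3) and the monotonicity of $Y$, the value of $A$ at the stalling point is at least $\mathcal E(x_a)$. By (H2), this gas turns around no later than that point and is absorbed in bounded time. It thus forms a steady admissible flow. Since (10) is linear, we may remove it from the feed and set $\sigma=0$ inside $x_a$. When this part of the feed is itself single-valued with bounded density, it can instead be kept in the construction below.

To build the infalling branch, solve (12) inward from $a-\delta$, starting with $U=-w$. Here $j<0$. The first identity in (13) prevents $p$ from reaching zero in the inward direction. By the second, $Y$ can increase inward only where $w<U<0$, and there $Y<\mathcal E\le E^2$. Hence $Y\le E^2$, which gives $|U|<1$ and $h\ge1$, and the solution reaches $x_0$.

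The functions $p^2$ are uniformly Lipschitz, so a subsequence converges as $\delta\to0$. The limit solves the first identity in (13), with $0\le p\le|j|$. It is positive where $j\ne0$: at a zero we would have $(p^2)'<0$, which is incompatible with $p^2\ge0$. By (12), the line density $j/U=j^2/p$ is integrable near $a$.

On either branch, for $\chi$ convex in $v$,

$$[j\chi(x,U)]'=\frac jU\,D\chi+\sigma\big[\chi+(w-U)\chi_v\big]_{v=U}\le\frac jU\,D\chi+\sigma\chi(x,w).$$

Integrating over both branches, with $j(a)=0$, gives (10) with $m(T)=|j(x_0)|\,T$. The total accretion rate is $Q(a)$.

It remains to treat every $a\ge a_*$. If $a>a_*$, the stream from some $a'<a$ does not stall and yields a flow with rate $Q(a')<Q(a)$. By (18), the stream from $a$ cannot stall either. For $a=a_*$, let $a\downarrow a_*$. The same compactness and positivity argument gives an outgoing branch on all of $(a_*,x_1)$. ∎

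For $a>a_*$ the outgoing branch can also be made to start from rest, as Bondi and Hoyle required. Take $a'\in(a_*,a)$. The stream $U_{a'}$ has $U_{a'}<w$ beyond $a'$, because $\mathcal E'>0$, and it is a subsolution of the velocity equation (12) for $a$. A solution that meets it at one point lies above it to the right, and so does not stall. To the left it is positive and stays below $U_{a'}$. Since $\int dx/j$ diverges at $a$, Eq. (12) then forces $U\to0$ as $x\downarrow a$.

## V. Dynamics of BHL accretion in the Schwarzschild and Gauss–Bonnet geometries

For a plane wind, label the streams by the value $q=\alpha$ at which they start. Measure $U$ in units of $k$ and put $j=q-\alpha$. Equation (12) becomes

$$\frac{dp}{dq}=W-\Gamma\left(\frac{j^2}{p}-k^2p\right).\tag{19}$$

### A. The Newtonian constant

In the Newtonian limit, (19) is the Bondi–Hoyle equation

$$\frac{dp}{dq}=1-\frac{(1-\alpha/q)^2}{p}.\tag{20}$$

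Let $\alpha_*$ be the infimum of the values $\alpha>0$ for which its stream does not stall. The proof of Theorem 1(1) applies directly to Newtonian flows with bounded velocities. One replaces $1-v^2$ by $1$, the quantity $A/(1-v^2)$ by the Newtonian energy, and $1+U^{-2}$ by $U^{-2}$ in (15).

Setting $q=\alpha s$ and $p=\sqrt\alpha\,\hat p$ turns (20) into

$$\hat p\,\frac{d\hat p}{ds}=\sqrt\alpha\,\hat p-(1-1/s)^2.$$

This is the phase-plane equation of a reaction–diffusion front with speed $\sqrt\alpha$. We can therefore estimate $\alpha_*$ by the methods of [19,20].

*Lower estimate.* Take any solution that is positive on $(\alpha,\infty)$ with $p(\alpha)=0$. It has $p\le q-\alpha$. Multiply (20) by $e^{1-q/\alpha}$ and integrate by parts:

$$\alpha=\int_\alpha^\infty e^{1-q/\alpha}\left[\frac p\alpha+\frac{(1-\alpha/q)^2}{p}\right]dq\ \ge\ 2\sqrt\alpha\int_0^\infty\frac{t\,e^{-t}}{1+t}\,dt.$$

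The last integral is one minus the Euler–Gompertz constant $0.59634\ldots$, so $\alpha>0.651$.

*Upper estimate.* We use the following comparison. Let $\underline p>0$ be a subsolution of (20) with $\underline p(\alpha)=0$ and with $\underline p/j$ bounded below near $\alpha$. The difference $d=p-\underline p$ from the stream satisfies

$$d'\ge\frac{j^2}{q^2\,p\,\underline p}\,d,\qquad d(\alpha)=0,$$

and the coefficient is bounded near $\alpha$. Hence $d\ge0$, and the stream does not stall.

Take $\alpha=2/3$, $\xi=1-\alpha/q$ and $\underline p=\alpha P(\xi)$, where

$$P=\xi+\frac{\xi^2}{4}+\frac{\xi^3}{8}+\frac{\xi^4}{12}+\frac{\xi^5}{24}.$$

The subsolution condition is $P[1-(1-\xi)^2P']\ge\frac32\xi^2$. Expanding, the left side minus the right side is

$$\frac{\xi^4}{576}\left(6+81\xi+72\xi^2-115\xi^3-22\xi^4-9\xi^5-8\xi^6-5\xi^7\right).$$

The positive and negative coefficients both sum to $159$ in magnitude, and the positive ones multiply the lower powers. The expression is therefore nonnegative on $[0,1]$. We conclude that

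$$0.651<\alpha_*\le\tfrac23.\tag{21}$$

Thus the condition $\alpha\ge1$ of [8] is not a bound on the accretion rate once monotonicity is dropped. The optimal bound is $(\alpha_*/2)\dot M_{\rm HL}$.

### B. Schwarzschild black hole

For $c_1=\Lambda=0$, Eq. (7) gives $y''+y=H$ with $H=\epsilon(1+3k^2y^2)$. Equivalently,

$$y(\varphi)=\sin\varphi+\int_0^\varphi\sin(\varphi-\varphi')\,H(\varphi')\,d\varphi'.\tag{22}$$

The kernel is nonnegative on $[0,\pi]$. Applying this to $y$ and to its $\epsilon$ derivative, we find

$$y\ge\epsilon(1-\cos\varphi),\qquad\partial_\epsilon y\ge1-\cos\varphi.\tag{23}$$

Streamlines therefore do not cross before reaching the axis. By (4) and (5), both the landing radius and $\mathcal E$ increase with $q$, with positive derivative, and $\mathcal E\to E^2>1$.

For $r\le3M$ we have $y''=\epsilon+y(3M/r-1)>0$, so no orbit has a pericentre there. The landing points thus cover $(3M,\infty)$, and the innermost streamline lands with $w<0$. Since $w\to v_\infty$ far away, $w$ has a last zero $x_z$.

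Take $x_a=x_z+\delta$. Then (H1) and (H2) hold. On $[x_a,x_a+\delta]$ we have $U\le w\le C\delta$. If the stream from $x_a$ survived across this interval, Eq. (12) would give $p(x_a+\delta)\le C'\delta^2-\delta/C'$. This is negative for small $\delta$, which proves (H3).

We next compare with the Newtonian stream. For $\varphi\le\pi/2$, Eq. (22) gives

$$y(\pi-\varphi)-y(\varphi)=2\cos\varphi\int_0^\varphi\sin\varphi'\,H\,d\varphi'+\int_\varphi^{\pi-\varphi}\sin(\varphi+\varphi')\,H\,d\varphi'\ge0.$$

Hence $H(\pi-\varphi)\ge H(\varphi)$, and

$$EW=-y'(\pi)=1+\int_0^\pi H\cos\varphi\,d\varphi\le1.$$

Equations (8) and (23) also give $\Gamma\ge4\epsilon^4=q^{-2}$.

For a stream that does not stall, $\tilde p=Ep$ satisfies $\tilde p\le EWj\le j$. Using $E^2-k^2=1$ in (19), we obtain

$$\frac{d\tilde p}{dq}=EW-\Gamma\left(\frac{E^2j^2}{\tilde p}-k^2\tilde p\right)\le1-\frac{j^2}{q^2\tilde p}.$$

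So $\tilde p$ is a subsolution of (20), and the stream must start at some $\alpha\ge\alpha_*$. We have proved the following.

**Theorem 2.** *For a plane wind onto a Schwarzschild BH, Theorem 1 holds at every speed $0<v_\infty<1$, and*

$$\langle\dot M\rangle\ge\dot M_*\ge\frac{2\pi\alpha_*\rho M^2}{(\gamma v_\infty)^3}.\tag{24}$$

### C. Effect of the Gauss–Bonnet coupling

Let $\Lambda=0$ and $0\le c_1\le7M^2$, a range that contains the couplings used in [4]. We take $k$ small.

*Outer streamlines.* Differentiating (7) gives a second-order equation that is analytic in $y$ and $(\epsilon,k^2,\mu,\nu)$. It reduces to $y''+y=0$ at $\epsilon=0$. Hence $y(\pi)/\epsilon$, $W$ and $q^2\Gamma$ are analytic in the parameters, including at $\epsilon=0$. For $q\ge1/100$ they are uniformly $C^1$-close to their Newtonian values $2$, $1$ and $1$.

*Inner streamlines.* Those with $q<1/100$ may enter the strong field. Put $u=1/r$ and $F=E^2/A-1$, so that

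$$L^2u'^2=B\,(F-L^2u^2).$$

For $r\ge3M$, both $A$ and $B$ lie in $[1/3,1]$. With $s=c_1u^2$ we have $-dA/du=2M(1-3s+5s^2)>M$. Hence $dF/du>M$, and also $F(0)>0$. Let $u_1=M/L^2$. There are two cases.

* Suppose the orbit lands while still moving inward. Then $u'^2\ge u(u_1-u)/3$. Writing $u=u_1\sin^2(\vartheta/2)$ gives $\vartheta'\ge1/\sqrt3$ as long as $u<u_1$. Hence $u(\pi)\ge u_1/2$.
* Suppose it first passes a pericentre $u_p$. Then $u_p>u_1$ and $u'^2\le(u_p-u)(u+u_p-u_1)$. Writing $u=u_1/2+(u_p-u_1/2)\cos\vartheta$ gives $\vartheta'\le1$. The orbit starts at $\vartheta=-\vartheta_0$, where $u=0$, so it lands at $\vartheta\le\pi-\vartheta_0$. Hence $u(\pi)\ge u_1$.

In both cases the inner streamlines land with $1/z\le4q<0.04$ and $y\ge\epsilon/2>3$.

Let $x_a$ be the landing point of $q=1/2$, where $1/z\simeq1/2$ and $y\simeq2$. By (4), conditions (H1) and (H2) hold for small $k$. Stalling persists under small changes of the parameters, because $(p^2)'<0$ at $p=0$. Since $1/2<\alpha_*$, condition (H3) holds as well.

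*Dependence of the threshold on the parameters.* For $q\ge q_1$ with $q_1$ large, and for small parameters, the right side of (19) is $C^1$-close to $1-1/p$ near $p=1$. Write it as $p-1+\mathcal N(q,p)$. The map

$$p\mapsto1-\int_q^\infty e^{q-q'}\,\mathcal N(q',p(q'))\,dq'$$

is a contraction on bounded functions near $1$. Its fixed point $p_s$ solves (19) and depends smoothly on $(\alpha,k^2,\mu,\nu)$.

Solutions above $p_s$ never stall. For a solution below it, $d=p_s-p$ obeys $d'\ge d/2$, so that solution stalls. A stream that reaches $q_1$ therefore survives exactly when

$$\Delta\equiv p(q_1)-p_s(q_1)\ge0.$$

At the Newtonian point $\alpha=\alpha_*$ we must have $\Delta=0$, since both stalling and $\Delta>0$ are open conditions.

Let $U$ be this critical Newtonian stream, and put

$$G(q)=\exp\left[-\int_{\alpha_*}^q\frac{dq'}{q'^2U^2}\right].$$

It decays exponentially, because $qU\to1$. Linearizing (19) with $k=0$ gives

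$$(G\,\delta p)'=G\left[\delta W-\frac jU\,\delta\Gamma+\frac{2\,\delta\alpha}{q^2U}\right].$$

The stream has $\delta p(\alpha_*)=-\delta\alpha$, and $G\,\delta p_s\to0$ at infinity. Hence

$$G(q_1)\,\delta\Delta=C_0\,\delta\alpha+\int_{\alpha_*}^\infty G\left[\delta W-\frac jU\,\delta\Gamma\right]dq,\tag{25}$$

where

$$C_0=\int_{\alpha_*}^\infty\frac{2G}{q^2U}\,dq-1=\int_{\alpha_*}^\infty G\,\frac{1-U}{j}\,dq>0.\tag{26}$$

The second form follows from $U'=(1-U)/j-1/(q^2U)$ and an integration by parts. By the implicit function theorem, the threshold $\Delta=0$ is a smooth function $\alpha(k^2,\mu,\nu)$. By Theorem 1, it is the value of $q$ at $a_*$.

*The derivative in $\mu$.* At $k=0$, Eq. (7) gives $y''+y=\epsilon\,\Phi'(\epsilon y)$. With $y_0=\sin\varphi+\epsilon(1-\cos\varphi)$, the derivatives at $\mu=0$ are

$$\partial_\mu y(\pi)=-3\epsilon^3\int_0^\pi y_0^2\sin\varphi\,d\varphi=-\epsilon^3(4+3\pi\epsilon+8\epsilon^2),$$

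$$\partial_\mu W=-3\epsilon^3\int_0^\pi y_0^2\cos\varphi\,d\varphi=\epsilon^4(4+3\pi\epsilon).$$

At landing, therefore, $\Phi=2\epsilon^2-\mu\epsilon^4(4+3\pi\epsilon+16\epsilon^2)+O(\mu^2)$. Since $\Gamma=\epsilon^3\,d\Phi/d\epsilon$,

$$\partial_\mu\Gamma=-\epsilon^6(16+15\pi\epsilon+96\epsilon^2).$$

Both terms in the integrand of (25) are positive: the gas lands faster, and the wake feels weaker gravity. Finally, $\partial\mu/\partial c_1=k^4/M^2$, while $\partial\nu/\partial c_1=O(k^8)$. We obtain the following.

**Theorem 3.** *There is $k_0>0$ such that Theorem 1 holds for $\Lambda=0$, $0\le c_1\le7M^2$ and $0<k<k_0$. In this range $\dot M_*$ decreases strictly with $c_1$, and*

$$\dot M_*=\frac{2\pi\rho M^2}{k^3}\left[\alpha_*+O(k^2)\right],\qquad\frac{\partial\ln\dot M_*}{\partial c_1}=-\frac{k^4}{M^2}\left[C_1+O(k^2)\right],\tag{27}$$

*where, with $\epsilon=(2q)^{-1/2}$,*

$$C_1=\frac1{\alpha_*C_0}\int_{\alpha_*}^\infty G\left[\epsilon^4(4+3\pi\epsilon)+\frac jU\,\epsilon^6(16+15\pi\epsilon+96\epsilon^2)\right]dq>0.\tag{28}$$

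The first formula also shows that (24) is asymptotically sharp for slow winds.

### D. Effect of the cosmological parameter

For $\Lambda<0$ there is no asymptotically flat region, so the wind must be injected at a finite radius. Set $c_1=0$. Inject gas through the upstream half of the sphere $r=R$, parallel to the axis, with rest density $\rho$ and speed $v_\infty$ relative to static observers. Then $E^2=\gamma^2A(R)$, and the flux with angular momentum below $L$ is $\sqrt{A(R)}\,\pi\rho L^2/k$.

We let $R/M\to\infty$ at fixed $\ell=-\Lambda R^2\in[0,1)$. In this limit

$$E^2-1\to k_\ell^2\equiv\gamma^2(v_\infty^2-\ell).\tag{29}$$

Suppose first that $\ell<v_\infty^2$. On each compact radial interval the metric converges smoothly to Schwarzschild. Every point of an orbit satisfies $A(1+L^2/r^2)\le E^2$, so only a bounded range of $L$ reaches such an interval.

For these $L$, the angle swept between $R$ and a large fixed radius $r_1$ is

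$$\int_{r_1}^R\frac{L\,dr}{r^2\sqrt{E^2-A(1+L^2/r^2)}}.$$

Since $A\le1$, the radicand is at least $k_\ell^2/2$. By dominated convergence, this angle tends to its value for a Schwarzschild plane wind with parameter $k_\ell$. The injection angle tends to zero, and inside $r_1$ the orbit depends continuously on its data.

Consequently, $Q_0$ and the feed on each compact interval converge to those of this plane wind, multiplied by $\sqrt{1-\ell}\;k_\ell/k$. The right side of (17) then converges for each fixed choice of $U$, $\kappa(x_0)$ and $X$. By the proof of Theorem 1, such choices approach the Schwarzschild minimum arbitrarily closely, and Theorem 2 bounds that minimum.

Suppose instead that $\ell>v_\infty^2$. Then the limit of $E^2$ is less than one, whereas $A(\sqrt{MR})\to1$. Every parcel, merged or not, satisfies $A\le E^2$ because $h\ge1$. For large $R$, no injected gas can reach the radius $\sqrt{MR}$. We have proved the following.

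**Theorem 4.** *Fix any wind speed $0<v_\infty<1$. If $0\le\ell<v_\infty^2$, then*

$$\liminf_{R/M\to\infty}\ \inf_{\rm flows}\langle\dot M\rangle\ \ge\ \frac{2\pi\alpha_*\rho M^2}{(\gamma v_\infty)^3}\;\frac{\sqrt{1-\ell}}{1-\ell/v_\infty^2}.\tag{30}$$

*If $v_\infty^2<\ell<1$ and $R/M$ is large enough, none of the injected gas is accreted.*

The last factor in (30) exceeds one for $\ell>0$ and diverges as $\ell\uparrow v_\infty^2$. Close to this threshold, for large $R$, every admissible flow accretes more than any prescribed multiple of $\dot M_{\rm HL}$. The repulsion slows the incoming gas, and slow gas is easier to capture.

The reduced accretion and the upstream outflow described in [4] are consistent with the second regime. We cannot confirm this identification, because that paper does not state its injection radius or wind speed.

## VI. Conclusion

We have determined the possible mean accretion rates of the relativistic Bondi–Hoyle accretion line. Whatever its instabilities and its degree of mixing, the wake cannot accrete less on average than one distinguished steady flow. For a plane wind, every larger rate is also realized by a steady flow. For slow winds the minimum is $(\alpha_*/2)\dot M_{\rm HL}$, with $0.651<\alpha_*\le2/3$.

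This gives a precise test of the two trends reported in [4]. For slow winds the coupling $c_1$ does lower the minimum rate, by a relative amount $C_1c_1v_\infty^4/M^2$ at leading order. A negative $\Lambda$ has no such uniform effect. It enhances accretion by an arbitrarily large factor before shutting it off at $-\Lambda R^2=v_\infty^2$, so its effect cannot be interpreted without specifying how the wind is injected.

The limits of the analysis are as follows. We have not proved that flows with pressure converge to the line model, and we do not treat non-axisymmetric motion, the cone opening angle or quasi-periodic oscillations. The speed $k_0$ in Theorem 3 is not explicit. We also leave open which rate above $\dot M_*$ a given initial state selects.

## References

[1] F. Hoyle and R. A. Lyttleton, Proc. Cambridge Philos. Soc. **35**, 405 (1939).

[2] E. Ewell, P. K. Harris, T. W. Baumgarte and S. L. Shapiro, arXiv:2609.12058.

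[3] O. Donmez, I. Khan and G. Mustafa, arXiv:2610.13384.

[4] G. Mustafa, O. Donmez, A. Errehymy, F. Javed, A. Ditta, T. Naseer, S. K. Maurya and F. Atamurotov, arXiv:2511.12670.

[5] S. Capozziello and G. G. L. Nashed, arXiv:2309.08894.

[6] H. Bondi and F. Hoyle, Mon. Not. R. Astron. Soc. **104**, 273 (1944).

[7] R. A. Lyttleton, Mon. Not. R. Astron. Soc. **160**, 255 (1972).

[8] R. Edgar, New Astron. Rev. **48**, 843 (2004).

[9] T. Matsuda, H. Isaka and Y. Ohsugi, Prog. Theor. Exp. Phys. **2015**, 113E01; value as reported in [13].

[10] A. C. Raga et al., Rev. Mex. Astron. Astrofís. **58**, 215 (2022); value as reported in [13].

[11] G. P. Horedt, Astrophys. J. **541**, 821 (2000); values as reported in [8].

[12] J. Cantó et al., Mon. Not. R. Astron. Soc. **418**, 1238 (2011).

[13] F. J. Sánchez-Salcedo, arXiv:2601.16395.

[14] E. Tejeda and A. Aguayo-Ortiz, arXiv:1906.04923.

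[15] L. L. Cowie, Mon. Not. R. Astron. Soc. **180**, 491 (1977).

[16] N. Soker, Astrophys. J. **358**, 545 (1990).

[17] F. Bouchut, in *Advances in Kinetic Theory and Computing* (World Scientific, 1994); Y. Brenier and E. Grenier, SIAM J. Numer. Anal. **35**, 2317 (1998).

[18] I. Tobasco, D. Goluskin and C. R. Doering, Phys. Lett. A **382**, 382 (2018).

[19] K. P. Hadeler and F. Rothe, J. Math. Biol. **2**, 251 (1975).

[20] R. D. Benguria and M. C. Depassier, arXiv:patt-sol/9408001; Phys. Rev. Lett. **77**, 1171 (1996).
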